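# How deep a pseudogap can extrinsic losses fake?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulte *et al.* (Phys. Rev. B **63**, 165429 (2001)) used a sum rule to argue that energy losses outside the solid cannot remove the Fermi edge from a photoemission spectrum. Their argument assumes single scattering, a local dielectric function and zero temperature. Without the last two assumptions the zero loss probability can vanish. We prove that a material independent bound nevertheless holds, to all orders in multiple scattering, for every passive linear solid, whether anisotropic, nonlocal or inhomogeneous. The intensity at the Fermi energy keeps at least a fraction $\exp(-\pi\alpha)(2k_BT/\hbar\Omega)^\alpha$ of its intrinsic value. Here $\Omega$ is fixed by the electron density, and $\alpha=e^2/4\hbar v$ for normal emission at speed $v$. We obtain the optimal exponent at every emission angle for time reversal symmetric solids. At $T=0$ we find the exact minimum of the edge for laterally uniform solids, at normal emission and kinetic energies above 2.2 eV.

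## I. INTRODUCTION

A photoelectron keeps polarizing the sample after leaving it, and can lose energy on its way to the analyzer. Joynt [1] proposed that in poor conductors these losses can imitate a pseudogap. Schulte *et al.* [2] answered with a sum rule. With the prefactor derived by Mills [3], the total loss probability is at most $\pi e^2/4\hbar v$, or 0.65 at 20 eV, so the zero loss probability $P_0$ should remain substantial. They noted that 0.65 is too large for the Born approximation and called for a treatment of multiple scattering.

Haslinger and Joynt [4] replied that multiple scattering leaves $P_0$ undetermined. They added that the formula covers neither anisotropic crystals nor imperfect surfaces, and that the relevant losses can hide inside a measured zero loss line.

Several ingredients of an answer are known. Multiple losses to harmonic modes obey Poisson statistics [5], with a finite temperature form familiar from surface scattering [6] and tunneling [7]. Hedin and Lee [8] showed, for a model of Bi2212, that acoustic plasmons give a power law edge. Infrared divergences also occur for electrons passing extended structures [9]. Passivity and static sum rules have been used to bound near field responses and the coupling of an electron passing at a distance [10–12]. To our knowledge, none of this work bounds the photoemission edge for an arbitrary solid.

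In this paper we show that the sum rule of Ref. [2] fails in general, and derive the sharp sum rule that replaces it, Eq. (11). We then turn it into bounds on the measured spectrum that hold to all orders. The main ones are Eqs. (16) and (19).

## II. INTRINSIC AND EXTRINSIC EFFECTS

We use Gaussian units with $\hbar=k_B=1$, and write $\mathrm e$ for Euler's number. We keep the physical picture of Refs. [1–4]:

- The electron follows a classical path $\mathbf r(t)=(\mathbf R+\mathbf v_\parallel t,\,v_zt)$ for $t\ge0$, with $v_z=v\cos\theta$.
- The solid lies in $z\le0$ and responds linearly and without retardation.
- The photohole is counted in the intrinsic spectrum $N$, and its interference with the losses is neglected.

If $W$ is the energy left in the solid, the intensity at binding energy $E$, summed over deflections, is

$$I(E)=\langle N(E-W)\,f(W-E)\rangle,\qquad f(W)=\frac1{\mathrm e^{W/T}+1}.\tag{1}$$

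We set $N=1$, so that any pseudogap in $I$ is extrinsic. The fraction of the Fermi level intensity that survives is then $Z=2I(0)$.

A charge at $\mathbf r=(\mathbf R,z)$ acts on the solid through $\psi_{\mathbf r}(\mathbf q)=\exp(-qz-i\mathbf q\cdot\mathbf R)$. We use the scalar product

$$\langle\psi,\psi'\rangle=e^2\int\frac{d^2q}{2\pi q}\,\psi^*\psi',$$

so that $\frac12\|\psi_{\mathbf r}\|^2=e^2/4z$ is the image energy at a perfect conductor. Superpositions of real charges obey $\psi(-\mathbf q)=\psi(\mathbf q)^*$, and we call such $\psi$ real.

A passive linear solid is represented by oscillators, which form a continuum if there is damping:

$$\mathcal H=\sum_j\omega_ja_j^\dagger a_j+\sum_j\sqrt{\omega_j/2}\,\big(\langle m_j,\psi\rangle a_j^\dagger+{\rm h.c.}\big).\tag{2}$$

All material properties are contained in $M(d\omega)=\sum_j|m_j\rangle\langle m_j|\,\delta(\omega-\omega_j)\,d\omega$. We assume only that, for real $\psi$,

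$$\sum_j|\langle m_j,\psi\rangle|^2\le\|\psi\|^2,\qquad \sum_j\omega_j^2|\langle m_j,\psi\rangle|^2\le\Omega^2\|\psi\|^2.\tag{3}$$

The first condition says that the solid attracts a static charge no more strongly than a perfect conductor filling $z\le0$. It holds for any positive static permittivity $\epsilon$, including tensors and integral operators. Indeed, the energy of an external charge $\rho$ is the maximum over $\phi$ of $\int\rho\phi-\int\nabla\phi\cdot\epsilon\nabla\phi/8\pi$. Restricting $\phi$ to vanish for $z\le0$ can only lower this maximum, and gives the energy for the conductor.

The second condition is the $f$-sum rule. Its left side is the double commutator of the coupling with the Hamiltonian of the solid. This equals $\int\omega_p^2(\mathbf r)|\nabla\phi_0|^2/4\pi$, where $\phi_0$ is the external potential. Since $\int_{z<0}|\nabla\phi_0|^2=2\pi\|\psi\|^2$, we can take $\Omega^2=\max\omega_p^2/2$.

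We call the solid *reciprocal* if $M$ commutes with the conjugation $\psi(\mathbf q)\to\psi(-\mathbf q)^*$, as it does under time reversal symmetry. Splitting $\psi$ into real and imaginary parts shows that (3) then holds for complex $\psi$. For other solids it holds for complex $\psi$ with the right sides doubled.

In a laterally uniform solid, $M$ is multiplication by a positive measure $M_{\mathbf q}(d\omega)$. For a periodic or statistically uniform random solid, we average over the emission point $\mathbf R$. The averaged $M$ commutes with translations, so it again has this form. By (3), the measure $(M_{\mathbf q}+M_{-\mathbf q})/2$ has mass at most 1 and second moment at most $\Omega^2$.

In the uniform reciprocal case $M_{\mathbf q}=M_{-\mathbf q}=(2/\pi)\,{\rm Im}\,g(\mathbf q,\omega)\,d\omega/\omega$, where $g$ is the surface response function. For a local isotropic solid, $g=(\epsilon-1)/(\epsilon+1)$.

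## III. THE SUM RULE

The electron displaces oscillator $j$ by an amplitude of modulus $\sqrt{\omega_j/2}\,|\langle m_j,\hat\psi_{\omega_j}\rangle|$, where

$$\hat\psi_\omega=\int_0^\infty dt\,\mathrm e^{i\omega t}\psi_{\mathbf r(t)}=\frac{\mathrm e^{-i\mathbf q\cdot\mathbf R}}{qv_z-i(\omega-\mathbf q\cdot\mathbf v_\parallel)}.$$

The mean number of quanta created at $T=0$ is therefore

$$\nu_{\mathbf R}(d\omega)=\tfrac12\,\omega\,\langle\hat\psi_\omega,M(d\omega)\hat\psi_\omega\rangle.\tag{4}$$

Its average over $\mathbf R$ is

$$\nu(d\omega)=\frac{e^2}2\int_0^{2\pi}\frac{d\varphi}{2\pi}\int_0^\infty dq\,\frac{\omega\,M_{\mathbf q}(d\omega)}{(\omega-\mathbf q\cdot\mathbf v_\parallel)^2+q^2v_z^2}.\tag{5}$$

If $g$ is independent of $\mathbf q$ and $\theta=0$, this is Mills's formula $\nu(d\omega)=e^2\,{\rm Im}\,g\,d\omega/2v\omega$. Its total weight is at most $\pi\alpha_0$, where

$$\alpha_0=\frac{e^2}{4\hbar v}=\frac14\sqrt{\frac{13.6\ {\rm eV}}{E_{\rm kin}}}.\tag{6}$$

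This is the sum rule of Ref. [2].

The sum rule fails for something as ordinary as a resistive film. With sheet conductance $\sigma_\square$ and $v_s=2\pi\sigma_\square$, the response at small $q$ and $\omega$ is $g=qv_s/(qv_s-i\omega)$. At normal emission, Eq. (5) gives

$$\frac{d\nu}{d\omega}=\frac{e^2}{\pi}\int_0^\infty\frac{v_s\omega\,q\,dq}{(\omega^2+q^2v_s^2)(\omega^2+q^2v^2)}=\frac{2\alpha_0}{\pi\omega}\,\frac{\ell}{\sinh\ell},\qquad \ell=\ln\frac{v_s}v.\tag{7}$$

The total weight diverges at low frequency, so $P_0=0$. The effect is largest at a sheet resistance of $4\alpha_0h/e^2$, which is 21 kΩ for 20 eV electrons.

We now show that no solid can produce more than a logarithmic divergence. Put

$$u=v_\parallel\cos\varphi,\qquad c=(u^2+v_z^2)^{1/2},\qquad b=u/c,\qquad a=cq.$$

The denominator in (5) becomes $\omega^2+a^2-2ba\omega$, which is at least $(1-|b|)(\omega^2+a^2)$. In a reciprocal solid we can first average over $\pm\mathbf q$, which gives the better estimate

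$$\frac{\omega^2+a^2}{(\omega^2+a^2)^2-4b^2a^2\omega^2}\le\frac1{(1-b^2)(\omega^2+a^2)},$$

with equality at $\omega=a$.

Including the Jacobian $dq=da/c$, the angular factor is $\eta=c/v_z^2$ in the reciprocal case and $\eta=(c+|u|)/v_z^2$ in general. Both are even in $\mathbf q$. Let $\mu_a$ be the average of $(M_{\mathbf q}+M_{-\mathbf q})/2$ over $\varphi$, at fixed $a$ and with weight $\eta$. It has mass at most 1 and second moment at most $\Omega^2$. Resolved in $a$, the losses obey

$$\nu(da,d\omega)\le2\alpha\,\frac{\omega}{\omega^2+a^2}\,\mu_a(d\omega)\,da.\tag{8}$$

Here $\alpha$ is $e^2/4$ times the angular mean of $\eta$:

$$\alpha=\frac{2\alpha_0}{\pi\cos^2\theta}\left[\int_0^{\pi/2}\!\sqrt{1-\sin^2\theta\sin^2\varphi}\;d\varphi+\chi\sin\theta\right],\tag{9}$$

with $\chi=0$ for reciprocal solids and $\chi=1$ otherwise. At normal emission $\alpha=\alpha_0$ in both cases.

For $0<\omega_1\le\omega_2$, define the window

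$$w(\omega)=\min(\omega/\omega_1,\;1,\;\omega_2/\omega).\tag{10}$$

The new sum rule is

$$\int w\,d\nu\le\alpha\Big(\pi+\ln\frac{\omega_2}{\omega_1}\Big),\qquad \int\min\Big(\frac\omega{\omega_1},1\Big)d\nu\le\alpha\Big(\pi+\ln\frac{\Omega}{\omega_1}\Big),\tag{11}$$

where $\omega_1\le\Omega$ in the second inequality.

To prove the first, note that $\omega/(\omega^2+a^2)$ rises until $\omega=a$ and then falls, while $\omega^2/(\omega^2+a^2)$ always rises. Hence for all $\omega$

$$\frac{w(\omega)\,\omega}{\omega^2+a^2}\le\begin{cases}\omega_1/(\omega_1^2+a^2),&a\le\omega_1,\\ 1/2a,&\omega_1\le a\le\omega_2,\\ \omega_2/(\omega_2^2+a^2),&a\ge\omega_2.\end{cases}\tag{12}$$

The three ranges of $a$ contribute $\pi/4$, $\frac12\ln(\omega_2/\omega_1)$ and $\pi/4$. Multiplying by $2\alpha$ gives the result. The factor $\omega/\omega_1$ in $w$ is needed only for $a\le\omega_1$, a fact we use later.

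For the second inequality only the range $a\ge\Omega$ is new. There we use

$$\frac\omega{\omega^2+a^2}\le A+B\omega^2,\qquad A=\frac{\Omega(3\Omega^2+a^2)}{2(\Omega^2+a^2)^2},\quad B=\frac{a^2-\Omega^2}{2\Omega(\Omega^2+a^2)^2}.$$

This holds because $A,B\ge0$, so that $(A+B\omega^2)(\omega^2+a^2)-\omega$ is convex, and this function has a double zero at $\omega=\Omega$. Integrating against $\mu_a$ gives at most $A+B\Omega^2=\Omega/(\Omega^2+a^2)$. This is the last line of (12) with $\omega_2=\Omega$, which completes the proof.

At normal emission both bounds are attained. Take one mode of unit weight for each $\mathbf q$, with frequency

$$\omega_q=\min\big(\max(vq,\omega_1),\,\omega_2\big),\tag{13}$$

and set $\omega_2=\Omega$ for the second bound. This describes a lossless sheet with a $q$-dependent Drude weight. Its plasmon keeps pace with the electron over the whole window.

## IV. MULTIPLE LOSSES

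Since (2) is harmonic, the loss statistics are known exactly [5–7]. At $T=0$ the quanta form a Poisson process with intensity $\nu_{\mathbf R}$. At $T>0$, with $x=\omega/2T$ and $0\le{\rm Re}\,\zeta\le1/T$,

$$\ln\langle\mathrm e^{-\zeta W}\rangle=-\int d\nu_{\mathbf R}\left[\coth x-\frac{\cosh(x-\zeta\omega)}{\sinh x}\right].\tag{14}$$

The zero loss probability is $\exp(-\int\coth x\,d\nu_{\mathbf R})$. For a Drude metal $d\nu/d\omega$ tends to a constant as $\omega\to0$, so $P_0=0$ at every $T>0$, even for a local solid. We therefore bound the observable $Z$ instead.

Write

$$2f(W)=\mathrm e^{-W/2T}\int dt\,p(t)\,\mathrm e^{-iWt},\qquad p(t)=\frac T{\cosh\pi Tt}.$$

The function $p$ is a probability density. Equation (14) at $\zeta=1/2T+it$ gives

$$Z_{\mathbf R}=\int dt\,p(t)\exp\left(-\int d\nu_{\mathbf R}\Big[\coth x-\frac{\cos\omega t}{\sinh x}\Big]\right).$$

The exponent is real. Jensen's inequality with $\int p\cos\omega t\,dt=1/\cosh x$ gives a lower bound, and $\cos\omega t\le1$ gives an upper bound:

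$$\exp\Big(-\!\int\tanh\frac\omega{2T}\,d\nu_{\mathbf R}\Big)\le Z_{\mathbf R}\le\exp\Big(-\!\int\tanh\frac\omega{4T}\,d\nu_{\mathbf R}\Big).\tag{15}$$

A second use of Jensen's inequality shows that the lower bound survives the average over $\mathbf R$, with $\nu$ in place of $\nu_{\mathbf R}$. Since $\tanh x\le\min(x,1)$, the sum rule (11) with $\omega_1=2T\le\Omega$ yields

$$\boxed{\;Z\ge\mathrm e^{-\pi\alpha}\left(\frac{2k_BT}{\hbar\Omega}\right)^{\alpha}\;}\tag{16}$$

This holds for all the periodic, random and uniform solids of Sec. II, at any coupling strength. The solid may also change with temperature. For a local isotropic solid at normal emission, (15) gives $Z\ge\mathrm e^{-\pi\alpha_0}$ at all $T$. At 20 eV this is 0.52, in place of the Born estimate 0.35 [2].

For reciprocal solids the exponent in (16) is optimal at every angle. Take $M_{\mathbf q}=\delta(\omega-a)\,d\omega$ for $a<\Omega$, and zero otherwise. Then (8) is an equality, and $d\nu=\alpha\,d\omega/\omega$ on $(0,\Omega)$. The difference $\int_0^X\tanh y\,dy/y-\ln X$ decreases with $X$ to the BCS constant $\ln(4\mathrm e^\gamma/\pi)>\ln2$. The upper bound in (15) thus gives $Z\le(2T/\Omega)^\alpha$. So the smallest possible $Z$ is within a factor $\mathrm e^{\pi\alpha}$ of (16).

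A pseudogap is usually judged by comparing two points of one spectrum, and for such a ratio $\Omega$ drops out. Let $s>0$ and $\kappa=2Ts\le1/\mathrm e$. Since $f(W-\Delta)\le\mathrm e^{s(\Delta-W)}$, Eqs. (14) and (15) give at each emission point

$$\frac{2I(0)}{I(\Delta)}\ge\exp\Big(-s\Delta-\int F\,d\nu_{\mathbf R}\Big),\qquad F=\frac{\cosh(1-\kappa)x-1/\cosh x}{\sinh x}.\tag{17}$$

Clearly $F\le\tanh x$. Next use $\cosh(1-\kappa)x=\mathrm e^{-\kappa x}\sinh x+\mathrm e^{-x}\cosh\kappa x$, together with $1/\cosh x\ge\mathrm e^{-x}$ and $\mathrm e^{\kappa x}-1\le\kappa(\mathrm e^x-1)$. These give

$$F\le\mathrm e^{-\kappa x}\left[1+\frac{(\mathrm e^{\kappa x}-1)^2}{\mathrm e^{2x}-1}\right]\le(1+\kappa^2)\,\mathrm e^{-s\omega}\le\frac{1+\kappa^2}{\mathrm e\,s\,\omega}.$$

Thus $F\le w$, with $\omega_1=2T$ and $\omega_2=(1+\kappa^2)/(\mathrm e s)\ge\omega_1$. For a laterally uniform solid we apply (11) and choose $s=\alpha/\Delta$:

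$$\frac{2I(0)}{I(\Delta)}\ge\mathrm e^{-\pi\alpha}\Big(\frac\kappa{1+\kappa^2}\Big)^\alpha,\qquad\kappa=\frac{2\alpha k_BT}\Delta\le\frac1{\mathrm e}.\tag{18}$$

At $T=0$ the prefactor can be determined too. For a laterally uniform solid with $\alpha<2/\pi$, we claim that

$$\boxed{\;I(E)\ge\mathrm e^{-\pi\alpha}\Big(\frac E{\hbar\Omega}\Big)^\alpha,\qquad\frac{I(E_1)}{I(E_2)}\ge\mathrm e^{-\pi\alpha}\Big(\frac{E_1}{E_2}\Big)^\alpha\;}\tag{19}$$

for $0<E\le\hbar\Omega$ and $0<E_1\le E_2$. Here $I(E)={\rm Prob}(W\le E)$.

The difficulty is that many small losses can add up to a large one. We control this with the recent solution of Feige's conjecture by Fu *et al.* [13, Theorem 1.1]: if $X_1,\dots,X_n$ are independent and nonnegative with mean 1, and $L\ge n+1$, then

$${\rm Prob}\Big(\sum_iX_i<L\Big)\ge(1-1/L)^n.$$

Let $S$ be the total energy of a Poisson process of quanta, with mean $\lambda E$ and $0<\lambda<1$. For every $n$, $S$ is a sum of $n$ independent, identically distributed nonnegative terms. Rescale them to mean 1, take $L=n/\lambda$, and let $n\to\infty$. This gives

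$${\rm Prob}(S\le E)\ge\mathrm e^{-\lambda}.\tag{20}$$

Now sort the quanta into three independent classes. Class A has $\omega>E_2$. Class B has both $\omega\le E_1$ and $a\le E_1$. Class C contains the rest. Write $\nu_A$ and $\nu_C$ for the mean numbers in A and C.

A single quantum of class A exceeds $E_2$, so $I(E_2)\le\mathrm e^{-\nu_A}$. By (8), the mean energy of class B in units of $E_1$ is

$$\lambda\le2\alpha\int_0^{E_1}\frac{E_1\,da}{E_1^2+a^2}=\frac{\pi\alpha}2<1.$$

The total loss is at most $E_1$ if A and C are empty and B carries at most $E_1$. So (20) gives $I(E_1)\ge\mathrm e^{-\nu_A-\nu_C-\lambda}$.

The sum $\nu_C+\lambda$ is the integral against $\nu$ of a weight equal to $\omega/E_1$ on B, 1 on C and 0 on A. This weight obeys (12) with $\omega_1=E_1$ and $\omega_2=E_2$. Therefore $\nu_C+\lambda\le\alpha[\pi+\ln(E_2/E_1)]$, which proves the second inequality in (19). For the first, set $E_1=E$, leave class A empty, and use the estimate for $a\ge\Omega$ from Sec. III.

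At normal emission the first inequality cannot be improved at any $E<\Omega$. In the medium (13), with $\omega_2=\Omega$ and $\omega_1$ just above $E$, every quantum costs more than $E$. Hence $I(E)=P_0=\mathrm e^{-\pi\alpha}(\omega_1/\Omega)^\alpha$, which tends to the bound as $\omega_1\to E$. The condition $\alpha_0<2/\pi$ holds for kinetic energies above 2.2 eV.

## V. IMPERFECT SURFACES AND PSEUDO-INTRINSIC LOSSES

Equation (18) assumes lateral uniformity, whereas a phase separated or granular sample could have especially lossy spots. We now bound the losses at every emission point, for a solid with no symmetry except reciprocity.

Choose $\beta\in(0,\pi/4]$ with $\sin\beta=\cos\theta/\sqrt2$. On the ray $t=\tau\mathrm e^{i\beta}$, the function $\psi_{\mathbf r(t)}$ still decays for all $\mathbf q$. We may therefore rotate the time integral defining $\hat\psi_\omega$ onto this ray. With $y=\sqrt2\,\tau\cos\theta$, we have $|\mathrm e^{i\omega t}|^2=\mathrm e^{-\omega y}$ and

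$$\|\psi_{\mathbf r(t)}\|^2=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{e^2}{2\tau(v_z\cos\beta-v_\parallel\sin\beta\cos\varphi)}=\frac{e^2}{vy}.$$

For any $h(y)>0$, put $H(\omega)=\omega\int_0^\infty\mathrm e^{-\omega y}h(y)\,dy$. The Cauchy–Schwarz inequality gives

$$\omega_j|\langle m_j,\hat\psi_{\omega_j}\rangle|^2\le\frac{H(\omega_j)}{2\cos^2\theta}\int_0^\infty\frac{dy}{h(y)}\,|\langle m_j,\psi_{\mathbf r(t)}\rangle|^2.$$

Divide by $2H(\omega_j)$, sum over $j$ and use (3):

$$\int\frac{d\nu_{\mathbf R}}{H(\omega)}\le\alpha_*\int_0^\infty\frac{dy}{y\,h(y)},\qquad\alpha_*=\frac{\alpha_0}{\cos^2\theta}.\tag{21}$$

Now take $h=1+\delta\,\omega_1y+\delta\,(\pi\omega_2y)^{-1/2}$ with $0<\delta\le1$. Then

$$H=1+\delta\,\omega_1/\omega+\delta\,(\omega/\omega_2)^{1/2}\le(1+2\delta)/w.$$

Bounding $h$ from below by its largest term on the right of (21) gives

$$\int w\,d\nu_{\mathbf R}\le(1+2\delta)\,\alpha_*\left[3+\ln\frac{\pi\omega_2}{\delta^3\omega_1}\right].\tag{22}$$

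The same argument applied to $\omega^2M/\Omega^2$ shows that $\nu_{\mathbf R}$ has finite weight at high frequencies, so (14) is well defined at every point. Without reciprocity, $\alpha_*$ is replaced by $2\alpha_*$.

We can also include the losses suffered before the electron reaches the plane $z=0$. These are the pseudo-intrinsic losses of Ref. [2], together with those inside any surface roughness. Suppose this part of the path lasts at most $t_0$, and that the couplings $c_j(t)$ which replace $\langle m_j,\psi\rangle$ along it obey $\sum_j|c_j|^2\le U$. This says that the static polarization energy of the electron is at most $U/2$. Since $\omega w\le\omega_2$,

$$\sum_jw(\omega_j)\frac{\omega_j}2\Big|\int_{-t_0}^0\mathrm e^{i\omega_jt}c_j\,dt\Big|^2\le\tfrac12\,\omega_2Ut_0^2.$$

The inner and outer amplitudes add coherently. By the triangle inequality, $(\int w\,d\nu_{\mathbf R})^{1/2}$ grows by at most $t_0(\omega_2U/2)^{1/2}$, which does not depend on $\omega_1$.

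Insert these estimates in (17), with $s=1/\Delta$ and $\delta=1/\ln(\Delta/T)$. As $T\to0$ at fixed $\Delta$,

$$\frac{I(0)}{I(\Delta)}\ge\Big(\frac{k_BT}\Delta\Big)^{\alpha_*+o(1)}.\tag{23}$$

The error term is uniform over all emission points and all reciprocal solids with given $Ut_0^2$. The bound therefore survives any averaging over the illuminated spot. At normal emission $\alpha_*=\alpha_0$, so neither disorder nor a finite escape depth can raise the exponent above the uniform optimum. At other angles $\alpha_*$ exceeds that optimum by at most a factor $\pi/2$.

## VI. EXPERIMENT

We report no new measurements. The bounds do, however, give a test that needs no loss spectrum and no model of the conductivity. The table evaluates them for a laterally uniform solid at normal emission, counting losses outside the solid. Both ratios are rounded down.

| $E_{\rm kin}$ (eV) | $\alpha_0$ | $I(10\,{\rm meV})/I(100\,{\rm meV})$ at $T=0$, Eq. (19) | $2I(0)/I(0.3\,{\rm eV})$ at 60 K, Eq. (18) |
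|---|---|---|---|
| 2.5 | 0.583 | ≥ 0.041 | ≥ 0.016 |
| 20 | 0.206 | ≥ 0.32 | ≥ 0.18 |
| 50 | 0.130 | ≥ 0.49 | ≥ 0.32 |
| 100 | 0.092 | ≥ 0.60 | ≥ 0.44 |

If the intrinsic spectrum lies between $N_-$ and $N_+$, Eq. (1) multiplies each ratio bound by $N_-/N_+$. A measured ratio below the tabulated value therefore shows, within this picture, that $N$ itself varies. The test applies to anisotropic crystals such as La$_{1.2}$Sr$_{1.8}$Mn$_2$O$_7$, for which the analysis of Ref. [2] was disputed [4]. It should be made near normal emission, since $\alpha$ diverges at grazing angles. We therefore draw no conclusion from the angle integrated spectra of Ref. [2].

For 20 eV, 60 K and $\hbar\Omega=20$ eV, Eq. (16) gives $Z>0.10$ for every solid. This is ten times the value $P_0=0.01$ in Joynt's calculation as reproduced in Ref. [2]. Losses as large as $\hbar\Omega$ would bend a real trajectory, so the ratios, which do not involve $\Omega$, are better suited to data.

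The concern of Ref. [2] about very low photon energies can now be quantified. At normal emission, a Fermi level intensity vanishing as $T^\gamma$ can be extrinsic only if $\gamma\le\alpha_0$. A square root law thus requires $E_{\rm kin}\le3.4$ eV, and a linear law requires $E_{\rm kin}\le0.85$ eV.

## VII. CONCLUSIONS

The zero loss probability is not protected by a sum rule. It vanishes for a resistive film, and for a Drude metal at any nonzero temperature. What is protected is the intensity near the Fermi energy. For any passive linear solid, and to all orders in multiple scattering, extrinsic losses suppress it by at most a power law with exponent $e^2/4\hbar v$ at normal emission. That exponent is attained, and at $T=0$ so is the prefactor $\exp(-\pi e^2/4\hbar v)$.

The media that attain the bounds are nonlocal, but by Eq. (7) a simple resistive film already reaches $2/\pi$ of the exponent. Recoil, retardation, nonlinear response and interference with the photohole lie outside the picture used here and in Refs. [1,2], and our proofs do not cover them.

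## REFERENCES

[1] R. Joynt, Science **284**, 777 (1999).

[2] K. Schulte, M. A. James, P. G. Steeneken, G. A. Sawatzky, R. Suryanarayanan, G. Dhalenne and A. Revcolevschi, Phys. Rev. B **63**, 165429 (2001); cond-mat/0010475.

[3] D. L. Mills, Phys. Rev. B **62**, 11197 (2000).

[4] R. Haslinger and R. Joynt, cond-mat/0112061; see also J. Electron Spectrosc. Relat. Phenom. **117**, 31 (2001).

[5] D. C. Langreth, Phys. Rev. B **1**, 471 (1970); A. A. Lucas and M. Šunjić, Prog. Surf. Sci. **2**, 75 (1972).

[6] B. N. J. Persson and J. E. Demuth, Phys. Rev. B **30**, 5968 (1984).

[7] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling* (Plenum, New York, 1992); cond-mat/0508728.

[8] L. Hedin and J. D. Lee, Phys. Rev. B **64**, 115109 (2001); cond-mat/0101105.

[9] C. I. Velasco, V. Di Giulio and F. J. García de Abajo, Light Sci. Appl. **13**, 31 (2024).

[10] Y. Yang *et al.*, Nat. Phys. **14**, 894 (2018); arXiv:1901.06593.

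[11] H. Shim, L. Fan, S. G. Johnson and O. D. Miller, Phys. Rev. X **9**, 011043 (2019); arXiv:1805.02140.

[12] Z. Xie *et al.*, "Maximal quantum interaction between free electrons and photons," arXiv:2404.00377.

[13] W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, "Sharp small-deviation inequalities for sums of independent nonnegative random variables," arXiv:2607.23980.
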